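\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cohook}{cohook}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Short proofs for faithfully balanced modules]
{Short proofs of the classification and enumeration of faithfully balanced modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 16D80, 16G10; Secondary 05A15}
\keywords{faithfully balanced module, biendomorphism, Nakayama algebra, self-bounded function}

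\begin{abstract}
Crawley-Boevey, Ma, Rognerud and Sauter classified the balanced and the faithfully balanced modules over a Nakayama algebra, and counted the latter for triangular matrix algebras. We reprove both results in full generality by short elementary arguments. The classification is obtained by evaluating biendomorphisms at a generator of a projective module, without any use of approximations. The product formula is obtained by dividing the modules into $n!$ classes, each of which can be counted one row at a time.
\end{abstract}
\maketitle

\section{Introduction}
Let $\La$ be an artin algebra and $M$ a finitely generated left $\La$-module. Put $E=\End_\La(M)$ and let $B=\End_E(M)$ be the ring of \emph{biendomorphisms} of $M$. The action of $\La$ gives a ring homomorphism $\La\to B$. One calls $M$ \emph{balanced} when this homomorphism is onto, and \emph{faithfully balanced} when it is an isomorphism.

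The basic example for this paper is the algebra $\La_n$ of lower triangular matrices of size $n\ge 1$ over a field $K$. It has simple modules $S[1],\dots,S[n]$, and its indecomposable modules are the uniserial modules $M_{ij}$, for $1\le i\le j\le n$, with composition factors $S[i],\dots,S[j]$ from top to socle. We draw $M_{ij}$ as the box in row $i$ and column $j$ of a staircase, numbering the rows downwards and the columns from right to left. The positions $(i,i-1)$ with $1\le i\le n+1$, which lie just outside the staircase, are the \emph{leaves}. The \emph{cohook} of a box or a leaf consists of the boxes above it in its column and to its left in its row:
\[
\cohook(i,j)=\{M_{kj}:1\le k<i\}\cup\{M_{il}:j<l\le n\}.
\]
The three theorems below are due to Crawley-Boevey, Ma, Rognerud and Sauter \cite[Theorems 1.1, 4.1 and 1.4]{CMRS}, whose notation we keep. Our contribution is the proofs.

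\begin{thm}
\label{t:triangular}
For a $\La_n$-module $M$ to be faithfully balanced, it is necessary and sufficient that
\begin{itemize}
\item[(FB0)] $M$ has $M_{1n}$ as a summand;
\item[(FB1)] $M$ has a summand in $\cohook(i,j)$ for each of its summands $M_{ij}\neq M_{1n}$; and
\item[(FB2)] $M$ has a summand in the cohook of each leaf.
\end{itemize}
\end{thm}

In section~\ref{s:class} we obtain this from the corresponding result for balanced modules over any Nakayama algebra. A submodule, quotient or subquotient of $Y$ is understood here up to isomorphism, and is \emph{proper} if it is shorter than $Y$.

\begin{thm}
\label{t:nakayama}
For a module $M$ over a Nakayama algebra to be balanced, it is necessary and sufficient that
\begin{itemize}
\item[(B1)] among the indecomposable summands of $M$, any one which is a proper subquotient of one of them is also a proper submodule or a proper quotient of one of them; and
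\item[(B2)] $\Hom(M,S)$ and $\Hom(T,M)$ are not both zero whenever $S,T$ are simple, $\Ext^1(T,S)\neq0$, and at least one of $S,T$ is a composition factor of $M$.
\end{itemize}
\end{thm}

The proof in \cite[\S\S2--4]{CMRS} expresses balancedness in terms of minimal left approximations of the projective modules, determines these approximations, decomposes their cokernels, and examines the resulting summands case by case. We work directly in $B$. If either condition fails, one can write down a biendomorphism which does not come from $\La$. In the other direction, with $M$ faithful, (B1) implies that a biendomorphism is determined by its values at generators of projective submodules of $M$. It follows that if $B\ne\La$, then some arrow of $\La$ acquires an inverse in $B$, and this is just what (B2) forbids.

A module is called \emph{basic} when it is a direct sum of pairwise non-isomorphic indecomposables. For a basic $\La_n$-module $M$ with $t_i$ indecomposable summands in row $i$, that is, with top $S[i]$, we set $x^M=x_1^{t_1}\cdots x_n^{t_n}$. Section~\ref{s:count} is devoted to the following formula.

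\begin{thm}
\label{t:count}
Summing over the isomorphism classes of basic faithfully balanced $\La_n$-modules, we have
\[
\sum_M x^M=\prod_{r=1}^n\Bigl(\prod_{s=1}^r(1+x_s)-1\Bigr).
\]
In particular there are $\prod_{r=1}^n(2^r-1)$ such classes.
\end{thm}

In \cite[\S6]{CMRS} this is proved by induction on $n$, with three auxiliary families of polynomials, two applications of inclusion-exclusion, and a recursion which adds a diagonal to the staircase. None of these is needed here. The $r$th factor on the right is a telescoping sum of $r$ terms, so the product is a sum of $n!$ terms, and we identify the modules counted by each of them. As a by-product we get a direct bijection between the faithfully balanced modules with $n$ indecomposable summands and the functions $\phi:\{1,\dots,n\}\to\{1,\dots,n\}$ with $\phi(r)\le r$ for all $r$, which are called \emph{self-bounded} in \cite{CMRS}.

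The proofs in \cite{CMRS} are the only earlier ones that we know, but several of our ingredients are classical. The biendomorphism showing that (B1) is necessary is the one behind a theorem of Morita \cite[Theorem 1.1]{Morita}; see \cite[Lemma 5.6]{CMRS}. Lemma~\ref{l:evaluate} combines the standard behaviour of biendomorphisms on generated and cogenerated modules \cite[\S14]{AF} with the evaluation argument for injective modules familiar from Lambek's construction of the maximal ring of quotients \cite{Lambek}. Filling a staircase from its shortest row onwards, so that the number of choices at each step does not depend on the earlier ones, is the method of Goldman, Joichi and White in rook theory \cite{GJW}. We prove everything that we use from these sources.

We do not revisit the results of \cite{CMRS} on critical modules, trees and partial orders. For recent work on lattices formed by the diagrams in Theorem~\ref{t:triangular}, see Corteel, Jang and Rognerud \cite{CJR}.

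\section{Biendomorphisms for Nakayama algebras}
\label{s:biend}
Throughout this section and the next, $\La$ is a Nakayama algebra: an artin algebra whose indecomposable projective left and right modules are uniserial. Its factor algebras are then Nakayama too. The one structural result we quote is that every indecomposable $\La$-module is uniserial, see \cite[\S\S IV.2, VI.2]{ARS}. We write $J$ for the radical of $\La$ and $\ell(X)$ for the length of $X$.

Fix a module $M$, with $E$ and $B$ as in the introduction. Thus $B$ consists of the additive maps $M\to M$ commuting with all $\La$-endomorphisms. Such a map preserves every direct summand of $M$ and commutes with every homomorphism between summands. Conversely, if $M=\bigoplus_i X_i$, then any family of additive maps $\theta_i:X_i\to X_i$ with $g\theta_i=\theta_jg$ for all $g\in\Hom(X_i,X_j)$ defines an element of $B$.

We first collect some well-known facts about faithful modules.

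\begin{lem}
\label{l:faithful}
The module $M$ is faithful exactly when all indecomposable projective-injective modules occur among its summands. In this case
\begin{itemize}
\item[(i)] each indecomposable projective module embeds in an indecomposable summand of $M$;
\item[(ii)] an indecomposable module is projective-injective if and only if it is not a proper subquotient of an indecomposable summand of $M$.
\end{itemize}
\end{lem}

\begin{proof}
An indecomposable module which is not projective-injective is a proper subquotient of an indecomposable projective, namely the projective cover of its injective envelope. Repeating this observation, we see that every indecomposable is a subquotient of an indecomposable projective-injective. So a module having all of the latter as summands is faithful.

Let $M$ be faithful. An indecomposable projective embeds in a direct sum of copies of $M$ and has simple socle, which gives (i). If it is also injective, the embedding splits. Finally, one half of (ii) follows from (i) and the observation above, and the other holds because a projective-injective subquotient of a module is a direct summand of it.
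\end{proof}

Given primitive idempotents $e,f\in\La$, we call an element of $eJf\setminus J^2$ an \emph{arrow}. The next lemma explains condition (B2).

\begin{lem}
\label{l:arrow}
Let $S=\La e/Je$ and $T=\La f/Jf$. Then $eJf$ contains an arrow if and only if $\Ext^1(T,S)\ne0$. For such an arrow $\alpha$,
\begin{itemize}
\item[(i)] $\La\alpha=Jf$ and $\alpha\La=eJ$;
\item[(ii)] the multiplication map $\alpha:fM\to eM$ is bijective if and only if $\Hom(T,M)=0$ and $\Hom(M,S)=0$.
\end{itemize}
\end{lem}

\begin{proof}
The group $\Ext^1(T,S)\cong\Hom(Jf,S)$ is non-zero exactly when $e(Jf/J^2f)\neq0$. Part (i) holds since $Jf$ and $eJ$ are uniserial and $\alpha$ lies in the radical of neither. By (i), the map in (ii) has kernel $\{m\in fM:Jm=0\}=f\soc M$ and cokernel $eM/eJM\cong e(M/JM)$. These vanish exactly when $\Hom(T,M)$ and $\Hom(M,S)$ do, respectively.
\end{proof}

Condition (B1) will be used only through the following lemma. When $M$ is faithful we regard $\La$ as a subring of $B$.

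\begin{lem}
\label{l:evaluate}
Suppose that $M$ is faithful and satisfies (B1). Let $e\in\La$ be an idempotent and $u\in eM$. If the evaluation map $\theta\mapsto\theta u$ is injective on $\La e$, then it is injective on $Be$.
\end{lem}

\begin{proof}
Suppose that $0\neq\theta\in Be$ and $\theta u=0$. Choose an indecomposable summand $X$ of $M$ of maximal length with $\theta X\ne0$. Since $\theta$ kills all longer indecomposable summands and commutes with homomorphisms between summands, $X$ is not a submodule or quotient of any of them. By (B1) and Lemma~\ref{l:faithful}(ii), $X$ is injective.

Let $m\in X$. By the hypothesis on $u$ there is a homomorphism $\La u\to X$ sending $u$ to $em$, and it extends to a homomorphism $g:M\to X$. Then
\[
\theta m=\theta(em)=\theta(g(u))=g(\theta u)=0.
\]
Hence $\theta X=0$, contrary to the choice of $X$.
\end{proof}

\section{Classifying (faithfully) balanced modules}
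\label{s:class}

\begin{proof}[Proof of Theorem~\ref{t:nakayama}]
\emph{A balanced module satisfies (B1).}
Write $M=\bigoplus_iX_i$ with the $X_i$ indecomposable, and let $X$ be one of them which is neither a proper submodule nor a proper quotient of any $X_i$. Choose $\lambda\in J^{\ell(X)-1}$ with $\lambda X\ne0$, so that $\lambda X\subseteq\soc X$ and $\lambda JX=0$. Let $\theta$ act as $\lambda$ on those $X_i$ which are isomorphic to $X$, and as zero on the others. If $X_i\not\cong X$, then any homomorphism $X\to X_i$ kills $\soc X$, and any homomorphism $X_i\to X$ has image in $JX$. Hence $\theta$ commutes with all homomorphisms between the $X_i$, and so $\theta\in B$. As $M$ is balanced, $\theta$ is the action of an element of $\La$. This element kills every $X_i$ longer than $X$ but does not kill $X$. Thus $X$ is not a proper subquotient of any $X_i$.

\emph{A balanced module satisfies (B2).}
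Let $S=\La e/Je$ and $T=\La f/Jf$ be simple modules with $\Ext^1(T,S)\neq0$ and $\Hom(M,S)=\Hom(T,M)=0$. By Lemma~\ref{l:arrow} there is an arrow $\alpha$ inducing an isomorphism of $E$-modules $fM\to eM$. The map $m\mapsto\alpha^{-1}(em)$ lies in $B$, so it is the action of some $\lambda\in\La$. Now the nilpotent element $\alpha\lambda\in J$ acts on $M$ in the same way as the idempotent $e$. Therefore $eM=0$, and then $fM=0$, so neither $S$ nor $T$ is a composition factor of $M$.

\emph{A module satisfying (B1) and (B2) is balanced.}
Passing to $\La/\ann M$ affects neither $B$ nor (B1). It also preserves (B2), because a non-split extension over the factor algebra is non-split over $\La$. So we may assume that $M$ is faithful, and we must show that $Be=\La e$ for each primitive idempotent $e\in\La$. By Lemma~\ref{l:faithful}(i) there are an indecomposable summand $X$ of $M$ and an element $u\in eX$ such that evaluation at $u$ is injective on $\La e$. We have $\La u\subseteq Bu\subseteq X$, and by Lemma~\ref{l:evaluate} it suffices to show that $\La u=Bu$.

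If not, then since $X$ is uniserial, there is a $\La$-submodule $V\subseteq Bu$ with $JV=\La u$. Write $V=\La v$, where $v=fv$ for some primitive idempotent $f\in\La$. Then
\[
v=\theta u\quad\text{and}\quad u=\alpha v
\qquad\text{for some $\theta\in fBe$ and $\alpha\in eJf$.}
\]
Since $u\notin Ju=J^2V$, the element $\alpha$ is an arrow. Thus $Jf=\La\alpha$ is a quotient of $\La e$, and $\ell(\La f)\le\ell(\La e)+1=\ell(V)$. It follows that evaluation at $v$, which maps $\La f$ onto $V$, is injective on $\La f$. Now $\alpha\theta-e\in Be$ kills $u$ and $\theta\alpha-f\in Bf$ kills $v$, so Lemma~\ref{l:evaluate} gives
\[
\alpha\theta=e\quad\text{and}\quad\theta\alpha=f.
\]
Hence $\alpha:fM\to eM$ is bijective. Since $eM\neq0$, Lemma~\ref{l:arrow} shows that this contradicts (B2).
\end{proof}

The faithful case is \cite[Corollary 4.2]{CMRS}.

\begin{cor}
\label{c:faithful}
For a module $M$ over a Nakayama algebra to be faithfully balanced, it is necessary and sufficient that
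\begin{itemize}
\item[(a)] all indecomposable projective-injective modules are summands of $M$;
\item[(b)] each remaining indecomposable summand of $M$ is a proper submodule or a proper quotient of an indecomposable summand of $M$; and
\item[(c)] $\Hom(M,S)$ and $\Hom(T,M)$ are not both zero whenever $S,T$ are simple and $\Ext^1(T,S)\ne0$.
\end{itemize}
\end{cor}

\begin{proof}
By Lemma~\ref{l:faithful}, (a) says that $M$ is faithful, and then (b) is equivalent to (B1). Every simple module is a composition factor of a faithful module, so (c) is then equivalent to (B2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:triangular}]
We apply the corollary to $\La_n$, whose only indecomposable projective-injective module is $M_{1n}$. The indecomposables having $M_{ij}$ as a proper submodule or quotient are the members of $\cohook(i,j)$. So (a) and (b) are (FB0) and (FB1). The pairs in (c) are $S=S[i]$, $T=S[i-1]$ with $2\le i\le n$, and for such a pair (c) asks for a summand in row $i$ or column $i-1$, that is, in $\cohook(i,i-1)$. The cohooks of the two remaining leaves contain $M_{1n}$.
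\end{proof}

\begin{rem}
For $\La_n$ the sufficiency of the conditions can be seen even more quickly. View $\La_n$ as the algebra of linear maps preserving a complete flag $V=V_1\supset\dots\supset V_{n+1}=0$, so that $M_{ij}=V_i/V_{j+1}$. By (FB0), any $\theta\in B$ restricts to a linear map $\lambda$ of $V=M_{1n}$. For each summand $M_{ij}$, we claim that $\lambda$ preserves $V_i$ and $V_{j+1}$ and induces $\theta$ on $M_{ij}$. This follows from (FB1) by descending induction on the length, since $\theta$ commutes with an inclusion $M_{ij}\to M_{kj}$ or a projection $M_{il}\to M_{ij}$ between summands, and so preserves its image and kernel. By (FB2) every member of the flag arises in this way. Thus $\lambda\in\La_n$, and $\theta$ is the action of $\lambda$.
\end{rem}

\section{Counting with self-bounded functions}
\label{s:count}
In this section $M$ is a basic $\La_n$-module, taken up to isomorphism. It is specified by its rows
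\[
D_s=\{j: M_{sj}\text{ is a summand of }M\}\subseteq\{s,\dots,n\}
\qquad(1\le s\le n),
\]
which can be arbitrary subsets. We put $D_{n+1}=\emptyset$ and
\[
c_r=\max\bigl(D_{r+1}\cup\{r\}\bigr)\qquad(1\le r\le n).
\]
Thus $(r+1,c_r)$ is the leftmost summand in row $r+1$, or the leaf of that row if it has no summands.

\begin{lem}
\label{l:rows}
The module $M$ is faithfully balanced if and only if for each $1\le r\le n$ there is some $s\le r$ with $c_r\in D_s$.
\end{lem}

\begin{proof}
Of the summands and the leaf in row $r+1$, all but $(r+1,c_r)$ have a summand to their left. So the stated condition is exactly (FB1) and (FB2) for rows $2,\dots,n+1$. It remains to see that it implies (FB0), which in turn gives (FB1) and (FB2) for row $1$. Since $c_n=n$, there is a least $s$ with $n\in D_s$. If $s>1$, then $c_{s-1}=n$ and the condition fails for $r=s-1$. Hence $n\in D_1$.
\end{proof}

A faithfully balanced module $M$ therefore determines a self-bounded function
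\[
\phi_M(r)=\max\{s\le r:c_r\in D_s\}.
\]
In words, one moves up from $(r+1,c_r)$ and records the row of the first summand encountered.

\begin{pro}
\label{p:fibre}
For any self-bounded function $\phi$, the sum of $x^M$ over the basic faithfully balanced modules with $\phi_M=\phi$ is
\[
\prod_{r=1}^n\Bigl(x_{\phi(r)}\prod_{s<\phi(r)}(1+x_s)\Bigr).
\]
\end{pro}

\begin{proof}
By Lemma~\ref{l:rows}, the modules in question are those which satisfy, for every $s$, the condition
\begin{equation}
\tag{$*_s$}
\text{for all $r$ with $\phi(r)\le s\le r$:}\qquad c_r\in D_s\iff\phi(r)=s.
\end{equation}
We choose the rows in the order $D_n,\dots,D_1$, subject to these conditions. When we reach $D_s$, the numbers $c_r$ with $r\ge s$ are already determined, and lie in $\{s,\dots,n\}$. Those occurring in $(*_s)$ are distinct. Indeed, if $r<r'$ both occur, then $\phi(r')\le s<r+1\le r'$, so $c_{r'}\notin D_{r+1}$ by $(*_{r+1})$; also $c_{r'}\ge r'>r$, whereas $c_r\in D_{r+1}\cup\{r\}$.

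Row $s$ has as many boxes as there are indices $r$ with $s\le r\le n$. Each such index with $\phi(r)=s$ forces one box to be a summand, each with $\phi(r)<s$ forces one box not to be, and these boxes are all different. The remaining boxes, one for each $r$ with $\phi(r)>s$, are unconstrained. Thus, whatever the earlier choices were, the sum of $x_s^{|D_s|}$ over the permitted $D_s$ is
\[
\prod_{r:\,\phi(r)=s}x_s\ \cdot\prod_{r:\,\phi(r)>s}(1+x_s).
\]
Multiplying over $s$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}]
Sum Proposition~\ref{p:fibre} over all $\phi$. The values $\phi(r)\in\{1,\dots,r\}$ can be chosen independently, so
\[
\sum_Mx^M=\prod_{r=1}^n\Bigl(\sum_{k=1}^rx_k\prod_{s<k}(1+x_s)\Bigr)
=\prod_{r=1}^n\Bigl(\prod_{s=1}^r(1+x_s)-1\Bigr).\qedhere
\]
\end{proof}

\begin{exa}
For $n=3$ the functions $111$, $112$, $113$, $121$, $122$, $123$, listed by their values, account for $1,2,4,2,4,8$ modules respectively, making $21$ in all. Those with $\phi_M=113$ are
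\[
\begin{smallmatrix}
\blacksquare & \boxtimes & \blacksquare\\[1pt]
\square & \square\\[1pt]
\blacksquare
\end{smallmatrix}
\qquad\text{and}\qquad
\begin{smallmatrix}
\blacksquare & \blacksquare & \boxtimes\\[1pt]
\square & \blacksquare\\[1pt]
\blacksquare
\end{smallmatrix}
\]
where $\blacksquare$ is a summand, $\square$ is not, and $\boxtimes$ is optional. The choice made at the box $(2,2)$ changes which boxes of row $1$ are forced, but not how many. The total weight is $x_1^2x_3(1+x_1)(1+x_2)$.
\end{exa}

\begin{cor}
\label{c:bijection}
No faithfully balanced $\La_n$-module has fewer than $n$ non-isomorphic indecomposable summands. The map $M\mapsto\phi_M$ is a bijection from the basic ones with exactly $n$ to the $n!$ self-bounded functions.
\end{cor}

\begin{proof}
By Theorem~\ref{t:triangular} it is enough to consider basic modules. The part of lowest degree of the polynomial in Proposition~\ref{p:fibre} is the single monomial $x_{\phi(1)}\cdots x_{\phi(n)}$, with coefficient $1$.
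\end{proof}

\begin{rem}
A different bijection between these two sets is constructed by means of interleaved trees in \cite[Theorem 1.5]{CMRS}. It has the additional property of matching tilting modules with non-decreasing functions, whereas ours sends the tilting $\La_3$-module $M_{13}\oplus M_{12}\oplus M_{22}$ to $121$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{AF}
F.~W. Anderson and K.~R. Fuller,
\emph{Rings and categories of modules},
Graduate Texts in Mathematics, vol.~13, Springer-Verlag, New York-Heidelberg, 1974.

\bibitem{ARS}
M.~Auslander, I.~Reiten and S.~O. Smal\o,
\emph{Representation theory of Artin algebras},
Cambridge Studies in Advanced Mathematics, vol.~36, Cambridge University Press, Cambridge, 1995.

\bibitem{CJR}
S.~Corteel, J.~Jang and B.~Rognerud,
\emph{The extra slow Tamari lattice},
arXiv:2605.20903 (2026).

\bibitem{CMRS}
W.~Crawley-Boevey, B.~Ma, B.~Rognerud and J.~Sauter,
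\emph{Combinatorics of faithfully balanced modules},
J. Combin. Theory Ser. A \textbf{182} (2021), 105472.
Results are numbered as in arXiv:1905.00613.

\bibitem{GJW}
J.~R. Goldman, J.~T. Joichi and D.~E. White,
\emph{Rook theory. I. Rook equivalence of Ferrers boards},
Proc. Amer. Math. Soc. \textbf{52} (1975), 485--492.

\bibitem{Lambek}
J.~Lambek,
\emph{On Utumi's ring of quotients},
Canad. J. Math. \textbf{15} (1963), 363--370.

\bibitem{Morita}
K.~Morita,
\emph{On algebras for which every faithful representation is its own second commutator},
Math. Z. \textbf{69} (1958), 429--434.

\end{thebibliography}

\end{document}
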